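# Birational Calabi–Yau varieties with different equivariant classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontsevich proved that birational Calabi–Yau varieties have the same class in a completion of the Grothendieck ring. Veys showed that it suffices to invert the classes of the projective spaces. We prove that, in the presence of a finite group action, these denominators are really needed. We construct equivariantly birational, simply connected Calabi–Yau manifolds whose classes differ in Bittner's equivariant Grothendieck ring, even after inverting $L$, $L-1$ and all nonzero integers. Over $\mathbb Q$ we determine the smallest localization of $\mathbb Z[L]$ over which the equivariant theorem holds for all finite groups: it is exactly that of Veys. The case of the trivial group is not settled here.

## Introduction

**0.1.** Let $X$ and $Y$ be birational Calabi–Yau varieties, that is, smooth projective varieties with trivial canonical bundle. Batyrev [Ba1] proved that their Betti numbers agree. Kontsevich [Kon] invented motivic integration to show that $[X]=[Y]$ in the completion of $K_0(\mathrm{Var})[L^{-1}]$, where $L=[\mathbb A^1]$; see [DL]. Using weak factorization, Veys [Ve, 2.8.1] sharpened this: the difference $[X]-[Y]$ is killed by a product of classes
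$$\langle a\rangle:=[\mathbb P^{a-1}]=1+L+\dots+L^{a-1}.$$

These are the denominators of the stringy invariants, and they enter the proof through the log discrepancies on a common resolution. One would like to know whether they belong to the theorem or only to its proof. Hodge numbers cannot decide this, and neither can any other invariant that extends to the completion.

**0.2.** We consider this question for varieties with an action of a finite group $\Gamma$, the setting of the McKay correspondence [Ba2]. For a field $k\subset\mathbb C$, let $K^\Gamma(k)$ be Bittner's equivariant Grothendieck ring [Bi]. It is defined by the scissor relations together with
$$[\mathbb P(E)]=\langle n\rangle\,[B]$$
for every equivariant vector bundle $E\to B$ of rank $n$. For trivial $\Gamma$ this is $K_0(\mathrm{Var}_k)$.

The extra relation ensures that standard flops preserve the class. It also makes the theorem of Veys valid for every $\Gamma$, as we check in (1.5). Our first result says that the denominators cannot be dropped.

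**0.3. Theorem.** *Let $d\ge3$ be odd. There exist a finite group $\Gamma$ and $\Gamma$-equivariantly birational complex Calabi–Yau varieties $X$ and $Y$ with the following properties.*

*(i) Both are simply connected, with $h^{i,0}=0$ for $0<i<\dim X$.*

*(ii) If $f\in\mathbb Z[L]$ and $f\cdot([X]-[Y])=0$ in $K^\Gamma(\mathbb C)$, then $[\mathbb P^{d-1}]$ divides $f$.*

So $[X]\ne[Y]$ in $K^\Gamma(\mathbb C)[L^{-1},(L-1)^{-1}]\otimes\mathbb Q$, although the two classes agree in the completion.

Over the rational numbers every projective space occurs, and we obtain a complete answer.

**0.4. Theorem.** *For a multiplicative subset $\Sigma\subset\mathbb Z[L]$ the following are equivalent.*

*(i) For every finite group $\Gamma$, any two $\Gamma$-equivariantly birational Calabi–Yau varieties over $\mathbb Q$ have the same class in $\Sigma^{-1}K^\Gamma(\mathbb Q)$.*

*(ii) Each class $[\mathbb P^a]$ divides some element of $\Sigma$.*

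**0.5.** We explain the mechanism. Let $G$ be a nonabelian group. A standard flop can replace a projective space without $G$-fixed points by one on which $G$ acts trivially. This changes the Euler characteristic of the fixed locus. It does not change the class, and indeed that Euler characteristic is not a function on $K^G$.

Now let $\Gamma=G\rtimes\langle\sigma\rangle$ be a Frobenius group, with $\sigma$ of order $d$. The graded trace of $\sigma$ on the cohomology of the $G$-fixed locus *does* respect Bittner's relation, provided that $L$ is sent to a $d$-th root of unity different from $1$. On a product of $d$ factors permuted by $\sigma$, it recovers the Euler characteristic of the fixed locus of one factor. Hence a product of $d$ standard flops changes the class, even though a single one never does.

**0.6.** The results concern nonabelian groups. We have not been able to decide whether denominators are needed in the ordinary Grothendieck ring, and our examples cannot decide it; see §5.

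**0.7.** We mention related work.

Counting fixed or rational points modulo a polynomial in $L$ goes back to Serre's invariant [Se] and its motivic version [LS]; there $L$ is sent to $1$. The use of Burnside rings in §1 is modelled on Rökaeus's computation of classes of tori [Rö], and the calculation in (1.4) extends [Ve, 2.3.2].

In the ordinary ring, Borisov [Bo] showed that $L$ is a zero divisor. Becerra and Lupercio [BL], using a relation of Ganz, constructed additive torsion. For birational Calabi–Yau varieties, the positive results have been refined to integral cohomology [SS]. A parallel problem of cancelling a projective space, for Severi–Brauer varieties, is posed in [LSS, Conjecture 1.1]. We know of no earlier example of $K$-equivalent smooth projective varieties with different classes in one of the rings $K^\Gamma(k)$.

**0.8.** In §1 we prove the equivariant form of the theorem of Veys. In §2 we introduce the fixed point measures, and in §3 we construct the varieties. Theorems 0.3 and 0.4 are proved in §4. Finally, §5 contains a six-dimensional example and the remaining problem.

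## 1. Equivariant stringy classes

**1.1.** A $\Gamma$-variety is a reduced quasiprojective $k$-scheme with an action of $\Gamma$ by $k$-automorphisms. The ring $K^\Gamma(k)$ is generated by their isomorphism classes. The relations are $[W]=[Z]+[W\setminus Z]$ for closed invariant $Z\subset W$, and the relation of (0.2). Here $\mathbb P(E)$ is the bundle of lines, and $L$ is the class of the affine line with trivial action.

We write $\langle a\rangle_t=1+t+\dots+t^{a-1}$, so that $\langle a\rangle=\langle a\rangle_L$ and $\langle0\rangle=0$. We put
$$\Lambda=\mathbb Z[L][\langle a\rangle^{-1}:a\ge2].$$

A birational map $X\dashrightarrow Y$ of smooth projective varieties is a *$K$-equivalence* if every divisor over $X$ has the same log discrepancy with respect to $X$ and to $Y$. Any birational map of Calabi–Yau varieties is one, since it identifies their volume forms up to a scalar.

**1.2.** The group may permute intersecting components of a normal crossings divisor. To handle this we use weights in a Burnside ring.

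Fix a finite Galois extension $k'/k$ over which all the components considered below are defined, and put $\Gamma'=\Gamma\times\mathrm{Gal}(k'/k)$. We view finite $\Gamma'$-sets as finite étale $k$-schemes with $\Gamma$-action. For such a set $\Omega$, let $A(\Omega)$ be the Grothendieck ring of finite $\Gamma'$-sets over $\Omega$, tensored with $\Lambda$.

For a subgroup $H\subset\Gamma'$ and $\omega\in\Omega^H$, the *mark* $S\mapsto\#(S_\omega)^H$ is a homomorphism $A(\Omega)\to\Lambda$. By Burnside's theorem the marks embed $A(\Omega)$ in a finite product of copies of $\Lambda$. This ring extension is finite, so an element whose marks are all units is itself a unit.

Let $W$ be a $\Gamma$-variety, partitioned over $k'$ into locally closed pieces $W_\omega$, $\omega\in\Omega$, compatibly with the action of $\Gamma'$. Then $\coprod_\omega W_\omega$ descends to a $\Gamma$-variety over $\Omega$, and
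$$\int_W S:=\Big[\big(\textstyle\coprod_\omega W_\omega\big)\times_\Omega S\Big]$$
defines a $\Lambda$-linear map $A(\Omega)\to K^\Gamma(k)\otimes_{\mathbb Z[L]}\Lambda$. By the scissor relations, the integral is unchanged when we refine the partition and pull back $S$.

**1.3. Definition.** Let $M$ be a smooth $\Gamma$-variety and $D$ an invariant divisor with simple normal crossings over $k'$. Let $D_i$, $i\in T$, be its components, with positive integers $a_i$ that are constant on $\Gamma'$-orbits. We partition $M$ into the strata
$$D_I^\circ=\bigcap_{i\in I}D_i\setminus\bigcup_{j\notin I}D_j,\qquad I\subset T.$$

Let $S_m$ be the set of pairs $(I,(m_i)_{i\in I})$ with $0\le m_i<a_i$ and $\sum m_i=m$. The element $\sum_m S_mL^m\in A(2^T)$ has mark $\prod_O\langle a_O\rangle_{L^{|O|}}$ at $(H,I)$, where $O$ runs through the $H$-orbits in $I$. It therefore has an inverse $u$, with marks
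$$\prod_{O\subset I}w_O,\qquad w_O:=\frac{L^{|O|}-1}{L^{|O|a_O}-1}.$$
We define
$$\mathcal E(M,D):=\int_M u .$$
For $D=0$ this is $[M]$. When $\Gamma'$ is trivial it is the usual stringy class.

**1.4. Lemma.** *Let $M'\to M$ be the blowing-up of a smooth invariant centre $C$ having normal crossings with $D$. Let $D'$ be the union of the strict transform of $D$ and the exceptional divisor. To the exceptional component over a component $C_0$ of codimension $c$, assign the number*
$$a_0=c+\sum_{i\in J}(a_i-1),\qquad J=\{i: C_0\subset D_i\}.$$
*Then $\mathcal E(M',D')=\mathcal E(M,D)$.*

*Proof.* We only have to compare the contributions of $C$ and of $\mathbb P(N)$, where $N$ is the normal bundle of $C$.

Partition $C$ by the pairs $\omega=(C_0,I)$ with $I\supset J$, and call their set $\Omega$. Over $C_\omega$, the strict transforms of the $D_i$ with $i\in I\setminus J$ contain the whole exceptional fibre. Those with $i\in J$ cut out hyperplanes in general position. So $\mathbb P(N)$ is partitioned by
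$$\Omega_1=\{(\omega,J'):J'\subset J\},$$
and its weight $u'\in A(\Omega_1)$ has marks
$$\langle a_0\rangle^{-1}\prod_{O\subset I\setminus J}w_O\prod_{O\subset J'}w_O .$$

Define an operator $\theta$ on $A(\Omega_1)$ by $(\theta S)_{(\omega,J'')}=\coprod_{J'\subset J''}S_{(\omega,J')}$. It is the identity plus a nilpotent operator, and hence is invertible. On $H$-marks it sums over the $H$-stable subsets $J'$. Thus $v=\theta^{-1}u'$ has marks
$$\langle a_0\rangle^{-1}\prod_{O\subset I\setminus J}w_O\prod_{O\subset J'}(w_O-1).$$

By the scissor relations, $\int_{\mathbb P(N)}\theta v$ is the integral of $v$ over the disjoint union of the *closed* intersections of the hyperplanes. This union is the projectivization of an equivariant vector bundle on $(\coprod C_\omega)\times_\Omega\Omega_1$, of rank $c-|J'|$ over $(\omega,J')$. Bittner's relation gives $\int_{\mathbb P(N)}u'=\int_C y$, where $y\in A(\Omega)$ has marks
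$$\langle a_0\rangle^{-1}\prod_{O\subset I\setminus J}w_O\cdot\sum_{J'\ H\text{-stable}}\langle c-|J'|\rangle\prod_{O\subset J'}(w_O-1).$$

Now $1+L^{-|O|}(w_O-1)=L^{|O|(a_O-1)}w_O$. Computing in $\mathbb Q(L)$, the last sum is therefore
$$\frac1{L-1}\Big(L^c\prod_{O\subset J}\big(1+L^{-|O|}(w_O-1)\big)-\prod_{O\subset J}w_O\Big)=\langle a_0\rangle\prod_{O\subset J}w_O .$$
So $y$ has the same marks as the pull-back of $u$ to $\Omega$, and the two are equal. ∎

**1.5. Proposition** (due to Veys for trivial $\Gamma$ and $k=\mathbb C$). *If $X\dashrightarrow Y$ is a $\Gamma$-equivariant $K$-equivalence of smooth projective varieties, then $[X]-[Y]\in K^\Gamma(k)$ is killed by a product of classes $\langle a\rangle$, $a\geq 2$.*

*Proof.* Choose a dense invariant open set $U$ on which the map is an isomorphism. Canonical principalization turns its complements in $X$ and $Y$ into simple normal crossings divisors, by blowing-ups as in (1.4).

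The weak factorization theorem connects the two resulting models by blowing-ups and blowing-downs with smooth centres outside $U$. At each stage the complement of $U$ is a simple normal crossings divisor, the centre has normal crossings with it, and the model has a morphism to $X$ or to $Y$. The factorization is compatible with finite group actions and with Galois actions. See [AKMW, Theorem 0.3.1 and the remarks following it] and [Ve, 1.7.1–1.7.2].

Give each boundary component its log discrepancy, which is the same with respect to $X$ and to $Y$. These numbers obey the rule in (1.4). So $\mathcal E$ is constant along the chain, and $[X]=[Y]$ in $K^\Gamma(k)\otimes\Lambda$. ∎

## 2. Fixed point measures at roots of unity

**2.1.** For an odd prime $p$, let $G_p$ be the group of unipotent upper triangular $3\times3$ matrices over $\mathbb F_p$. Its irreducible complex representations are the $p^2$ characters of $G_p/Z(G_p)\cong\mathbb F_p^2$ and $p-1$ representations of dimension $p$. The latter are determined by their central characters, which are nontrivial.

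Let $d\ge3$ be odd. Choose $p\equiv1\pmod d$ and $\lambda\in\mathbb F_p^*$ of order $d$. Put $G=G_p$, let $\sigma$ be conjugation by $\mathrm{diag}(\lambda^2,\lambda,1)$, and set
$$\Gamma=G\rtimes\langle\sigma\rangle .$$
The element $\sigma$ acts by $\lambda$ on $G/Z(G)$ and by $\lambda^2$ on $Z(G)$. Both scalars have order $d$, because $d$ is odd. Hence:

$(*)$ *The group $\langle\sigma\rangle$ acts freely on the set of nontrivial irreducible representations of $G$.*

**2.2.** For a complex variety $W$ with an action of $\langle\sigma\rangle$, put
$$E_\sigma(W;t)=\sum_{i,a}(-1)^i\,\mathrm{Tr}\big(\sigma\mid \mathrm{gr}^a_FH^i_c(W,\mathbb C)\big)\,t^a .$$
This polynomial is additive and multiplicative. Passing to the projectivization of an equivariant bundle of rank $n$ multiplies it by $\langle n\rangle_t$. It vanishes if $W$ is a disjoint union of open pieces that $\sigma$ permutes without preserving any of them.

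**2.3. Proposition.** *Let $\Gamma$ be as in (2.1), and let $\zeta\ne1$ be a $d$-th root of unity. Then*
$$\mu_\zeta(W):=E_\sigma(W^G;\zeta)$$
*defines a ring homomorphism $\mu_\zeta:K^\Gamma(\mathbb C)\to\mathbb C$ with $\mu_\zeta(L)=\zeta$.*

*Proof.* Only Bittner's relation needs to be checked. Let $E\to B$ be an equivariant bundle of rank $n$. The connected components of $B^G$ that are moved by $\sigma$ contribute nothing to $\mu_\zeta(B)$ or to $\mu_\zeta(\mathbb P(E))$.

Let $F$ be a component with $\sigma F=F$. The fibres of $E|_F$ are isomorphic representations of $G$, and the multiplicities of the irreducible constituents are constant along $\sigma$-orbits. By $(*)$, the rank $n_0$ of $(E|_F)^G$ satisfies $n_0\equiv n\pmod d$.

The $G$-fixed locus of $\mathbb P(E|_F)$ is $\coprod_\chi\mathbb P(E_\chi)$, where $\chi$ runs through the one-dimensional characters of $G$ and $E_\chi$ is the isotypic subbundle. Again by $(*)$, only $\chi=1$ contributes to the trace. The contribution is
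$$\langle n_0\rangle_\zeta\,E_\sigma(F;\zeta)=\langle n\rangle_\zeta\,E_\sigma(F;\zeta).$$
Summing over $F$ gives the relation. ∎

**2.4.** Over $\mathbb Q$ a Frobenius element can play the role of $\sigma$, and the parity restriction disappears.

Let $p$ be any odd prime and $G=G_p$. Let $\mathcal Q$ be the infinite set of primes $q$ that are primitive roots modulo $p$. For a $G$-variety $W$ over $\mathbb Q$, the number $\#W^G(\mathbb F_q)$ is defined by spreading out, for all but finitely many $q$.

**2.5. Proposition.** *The residues of the numbers $\#W^G(\mathbb F_q)$ define a ring homomorphism*
$$\nu:K^G(\mathbb Q)\longrightarrow\prod_{q\in\mathcal Q}\mathbb Z/\langle p-1\rangle_q\ \Big/\ \bigoplus_{q\in\mathcal Q}\mathbb Z/\langle p-1\rangle_q,\qquad \nu(L)=(q)_q .$$

*Proof.* Again we check Bittner's relation. Let $q\in\mathcal Q$ be large and $b\in B^G(\mathbb F_q)$. The fibre $E_b$ is a representation of $G$ over $\mathbb F_q$. Write $E_b=E_b^G\oplus E'$, with summands of dimensions $n_0$ and $n-n_0$.

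The $p$-group $G$ fixes only the origin of $E'$. Hence $q^{n-n_0}\equiv1\pmod p$, and $p-1$ divides $n-n_0$.

Since $p\nmid q-1$, every character $G\to\mathbb F_q^*$ is trivial. So the $G$-stable lines of $E_b$ are the lines of $E_b^G$. Their number is $\langle n_0\rangle_q$, which is congruent to $\langle n\rangle_q$ modulo $\langle p-1\rangle_q$. ∎

## 3. The Calabi–Yau varieties

**3.1.** We carry out one construction in two cases.

(a) The field is $\mathbb C$, the group $\Gamma=G\rtimes\langle\sigma\rangle$ is as in (2.1), and $V_*$ is an irreducible representation of $G$ of dimension $p$.

(b) The field is $\mathbb Q$, we take $d=1$ and $\Gamma=G=G_p$, and $V_*$ is the kernel of $\mathbb Q[G]\to\mathbb Q[G/Z(G)]$.

In both cases $V_*\otimes\mathbb C$ contains no $G$-stable line.

Choose an integer $N\geq3$ divisible by $|\Gamma|$ and by $d\cdot\dim V_*$, and put $r=N(N-2)/d$. Let $V$ be the sum of copies of $V_*$ of total dimension $r$, so that
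$$\mathbb P(V)^G=\emptyset .$$
Write $\mathrm{Ind}_G^\Gamma V=\bigoplus_{j\in\mathbb Z/d}V_j$, where $V_j=\sigma^jV$. Let $\Gamma$ act trivially on $k^r$ and $k^N$, and consider
$$\mathbb P=\mathbb P\Big(\bigoplus_j (V_j\otimes k^r)\oplus k^N\Big).$$
Its points are written $[w:t]$, with $w=(w_j)_j$ and $t=(t_0,\dots,t_{N-1})$. Let $R\subset\mathbb P$ be the locus where every $w_j$ has rank at most one.

**3.2.** The variety $R$ has two equivariant resolutions:
$$\overline X=\{([w:t],(x_j))\in\mathbb P\times\textstyle\prod_j\mathbb P(V_j)\ :\ w_j\in x_j\otimes k^r\},$$
$$\overline Y=\{([w:t],(y_j))\in\mathbb P\times(\mathbb P^{r-1})^d\ :\ w_j\in V_j\otimes y_j\}.$$
On $(\mathbb P^{r-1})^d$ the group $G$ acts trivially and $\sigma$ permutes the factors cyclically.

For $I\subset\mathbb Z/d$, let $R_I\subset R$ be the stratum where $w_j=0$ exactly for $j\in I$. Then
$$\overline X|_{R_I}=R_I\times\prod_{j\in I}\mathbb P(V_j),\qquad \overline Y|_{R_I}=R_I\times(\mathbb P^{r-1})^I .\tag{$\dagger$}$$
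The stratum $R_I$ has codimension $|I|(2r-1)$, and the fibres over it have dimension $|I|(r-1)$. So both resolutions are small.

The variety $\overline X$ is the projectivization of the bundle $\bigoplus_j\mathcal O_j(-1)^{\oplus r}\oplus\mathcal O^{\oplus N}$ on $\prod_j\mathbb P(V_j)$. This bundle has rank $dr+N=N(N-1)$, and its determinant is the canonical bundle of the base. With $H$ the pull-back of the hyperplane class of $\mathbb P$, we get
$$K_{\overline X}=-N(N-1)H .$$
The same formula holds on $\overline Y$.

**3.3.** Let $F_1,\dots,F_{N-1}$ be general $\Gamma$-invariant forms of degree $N$ in $w$, defined over $k$. Define $X\subset\overline X$ and $Y\subset\overline Y$ by the equations
$$t_i^N-t_0^N+F_i(w)=0,\qquad 1\le i\le N-1 .$$
On the locus $w=0$ these equations define the finite étale scheme
$$Z=\{t_1^N=\dots=t_{N-1}^N=t_0^N\}\subset\mathbb P^{N-1}.$$
It has degree $N^{N-1}$, contains the rational point $[1:\dots:1]$, and carries the trivial action of $\Gamma$.

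**3.4. Proposition.** *The varieties $X$ and $Y$ are $\Gamma$-equivariantly birational Calabi–Yau varieties of dimension $d(2r-1)$. Over $\mathbb C$ they are simply connected, with $h^{i,0}=0$ for $0<i<d(2r-1)$.*

*Proof.* The invariant forms of degree $N$ have no common zero $w\neq0$. Indeed, choose a linear form $\ell$ vanishing nowhere on the orbit of $w$, and take a power of $\prod_{\gamma\in\Gamma}\gamma\ell$.

It follows that, over the locus $w\ne0$, the incidence variety of points and tuples $(F_i)$ is an affine bundle. By generic smoothness, $X$ and $Y$ are smooth of codimension $N-1$ there, and they meet all the strata properly. Along $w=0$, the derivatives of the equations with respect to $t$ are already independent. So $X$ and $Y$ are smooth of dimension $d(2r-1)$, and their canonical bundles are trivial by adjunction.

We use the Lefschetz theorem of Goresky and MacPherson [GM, Part II, 1.1] in the following form. Let a smooth connected projective variety of dimension $m$ map to a projective space, semismall onto its image. Then the inclusion of the preimage of a linear subspace of codimension $c$ induces isomorphisms on homotopy groups in degrees less than $m-c$, and a surjection in degree $m-c$.

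Apply this to $\overline X$ and $\overline Y$, composed with the $N$-th Veronese embedding of $\mathbb P$. Both are projective bundles over products of projective spaces. So $X$ and $Y$ are connected and simply connected, and they have the stated Hodge numbers. Their dense open subsets over $R_\emptyset$ are equivariantly isomorphic. ∎

## 4. Proofs of the theorems

**4.1.** *Proof of Theorem 0.3.* Take $X$ and $Y$ from case (a). Part (i) is Proposition 3.4.

Let $\zeta\ne1$ be a $d$-th root of unity. We compute $\mu_\zeta([Y]-[X])$ from $(\dagger)$, grouping the strata according to $|I|$.

For $I=\emptyset$ the contributions of $X$ and $Y$ are equal.

For a fixed value $0<|I|<d$, the strata are open in their union, and $\sigma$ preserves none of them. They contribute zero on both sides.

For $I=\mathbb Z/d$, the stratum of $X$ is $Z\times\prod_j\mathbb P(V_j)$, which has no $G$-fixed point. The stratum of $Y$ is $Z\times(\mathbb P^{r-1})^d$, which $G$ fixes pointwise. The cyclic permutation permutes the monomial basis of $H^*((\mathbb P^{r-1})^d)$. It fixes precisely the monomials $(h_1\cdots h_d)^a$ with $0\le a<r$, where the $h_j$ are the hyperplane classes. Hence
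$$E_\sigma\big((\mathbb P^{r-1})^d;t\big)=\langle r\rangle_{t^d}.$$

Altogether,
$$\mu_\zeta([Y]-[X])=rN^{N-1}\ne0 .$$
If $f\cdot([X]-[Y])=0$, then Proposition 2.3 gives $f(\zeta)=0$ for every such $\zeta$. So the monic polynomial $\langle d\rangle=[\mathbb P^{d-1}]$ divides $f$. ∎

**4.2. Proposition.** *For every odd prime $p$ there are $G_p$-equivariantly birational Calabi–Yau varieties $X'$ and $Y'$ over $\mathbb Q$ such that every $f\in\mathbb Z[L]$ killing $[X']-[Y']\in K^{G_p}(\mathbb Q)$ is divisible by $[\mathbb P^{p-2}]$.*

*Proof.* Take $X$ and $Y$ from case (b), and let $K$ be the field of $p$-th roots of unity. Let $X'$ and $Y'$ be the Weil restrictions of $X_K$ and $Y_K$ to $\mathbb Q$, with the induced action of $G=G_p$. Geometrically they are $X^{p-1}$ and $Y^{p-1}$. They are Calabi–Yau varieties, and they are equivariantly birational over $\mathbb Q$.

A prime $q\in\mathcal Q$ is inert in $K$. For large $q$ we therefore have $(X')^G(\mathbb F_q)=X^G(\mathbb F_{q^{p-1}})$, and likewise for $Y'$. By $(\dagger)$, $Y$ is obtained from $X$ by replacing $Z\times\mathbb P(V)$ with $Z\times\mathbb P^{r-1}$. So
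$$\#(Y')^G(\mathbb F_q)-\#(X')^G(\mathbb F_q)=\#Z(\mathbb F_{q^{p-1}})\,\langle r\rangle_{q^{p-1}}\equiv m_q \pmod{\langle p-1\rangle_q},$$
where $m_q:=r\cdot\#Z(\mathbb F_{q^{p-1}})$. Since $Z$ has a rational point, $r\le m_q\le rN^{N-1}$.

Suppose that $f$ kills $[X']-[Y']$. Write $f=g\,\langle p-1\rangle+h$ in $\mathbb Z[L]$, with $\deg h<p-2$. By Proposition 2.5, the integer $\langle p-1\rangle_q$ divides $m_qh(q)$ for all large $q\in\mathcal Q$. But $\langle p-1\rangle_q\ge q^{p-2}$, whereas $m_qh(q)=O(q^{p-3})$. So $h(q)=0$ for infinitely many $q$, and $h=0$. ∎

**4.3.** *Proof of Theorem 0.4.* Condition (ii) implies (i) by Proposition 1.5.

Conversely, assume (i) and let $a\ge1$. By Dirichlet's theorem there is an odd prime $p\equiv1\pmod{a+1}$. Some $f\in\Sigma$ kills the difference of Proposition 4.2, and so it is divisible by $\langle p-1\rangle$. The latter is divisible by $\langle a+1\rangle=[\mathbb P^a]$. ∎

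## 5. A small example, and the remaining case

**5.1. Example.** The varieties above have large dimension. If we ask only for a $K$-equivalence, dimension six and a group of order $16$ suffice.

Let $G$ be the quaternion group, $V$ its irreducible representation of dimension two, and $\Gamma=G\times\langle\tau\rangle$ with $\tau^2=1$. The threefolds
$$X_0=\mathbb P\big(\mathcal O\oplus\mathcal O(-1)^{\oplus2}\big)\to\mathbb P(V),\qquad Y_0=\mathbb P\big(\mathcal O\oplus (V\otimes\mathcal O(-1))\big)\to\mathbb P^1$$
are related by a $G$-equivariant Atiyah flop. Their fixed loci are $X_0^G=\emptyset$ and $Y_0^G=\mathbb P^1$. Put $X=X_0\times X_0$ and $Y=Y_0\times Y_0$, with $\tau$ exchanging the factors. These are equivariantly $K$-equivalent smooth projective toric sixfolds.

For a complex $\Gamma$-variety $W$ define
$$\delta(W)=\tfrac12\big(\chi(W^G)-\chi(W^\Gamma)\big)\bmod2 .$$
This is additive. It also respects Bittner's relation, as we now check for a bundle $E\to B$ of rank $n$.

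Over $B^G\setminus B^\Gamma$, the fibres of $\mathbb P(E)^G$ have Euler characteristic congruent to $n$ modulo $2$, since $V$ is the only irreducible representation of $G$ of dimension greater than one. Over $B^\Gamma$ the fibres are disjoint unions of $\tau$-stable projective spaces. These have the same Euler characteristic as their $\tau$-fixed loci, and so contribute nothing. Hence $\delta(\mathbb P(E))=n\,\delta(B)$.

Thus $\delta$ is an additive map on $K^\Gamma(\mathbb C)$ with $\delta(Lx)=\delta(x)$. We have $\delta(X)=0$ and $\delta(Y)=\frac12(4-2)=1$. So $[X]\ne[Y]$ in $K^\Gamma(\mathbb C)[L^{-1}]$.

**5.2.** By $(\dagger)$, the varieties of §3 are piecewise isomorphic once the action is forgotten, and the same holds in (5.1). Our examples show that $K$-equivalence imposes relations on equivariant classes beyond those coming from standard flops. They do not show that it imposes any relation on ordinary classes. So the following stays open.

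*Problem.* Do birational Calabi–Yau varieties have the same class in $K_0(\mathrm{Var}_{\mathbb C})$? More generally, can the denominators in (1.5) be removed when $\Gamma$ is abelian?
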